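\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\arch}[1]{\langle #1\rangle}

\begin{document}

\title[B\'ona's symmetries, region by region]{B\'ona's symmetries in
132-avoiding permutations, region by region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ona showed that the patterns 213, 231 and 312 have the same total number
of copies in the 132-avoiding permutations of length $n$, and extended this
to an infinite family of identities. We give a short proof of his general
theorem by a direct count. Drawn as a system of noncrossing arches, a pattern
cuts the half-plane into regions, and a permutation with a marked copy of the
pattern is built by filling these regions independently. The same count gives
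an explicit formula for every pattern, and Rudolph's extension of B\'ona's
theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Definitions}
A {\em copy} of the pattern $s=s_1s_2\cdots s_k$ in the permutation
$p=p_1p_2\cdots p_n$ is a subsequence of $p$ of length $k$ whose entries
compare to one another as those of $s$ do. A permutation with no copy of $s$
{\em avoids} $s$. We write $S_{n,132}(s)$ for the number of copies of $s$,
summed over all 132-avoiding permutations of length $n$, and
$c_n=\binom{2n}{n}/(n+1)$ for the $n$th Catalan number.

For permutations $a$ and $b$, both $a\oplus b$ and $a\ominus b$ consist of a
copy of $a$ followed by a copy of $b$. In $a\oplus b$ the copy of $a$ takes
the smallest values, and in $a\ominus b$ it takes the largest. Thus
$21\oplus 1=213$ and $12\ominus 1=231$. We let $i_u=12\cdots u$, so that
$i_0$ is the empty permutation.

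\subsection{Earlier Results}
Working on a question of Cooper, B\'ona \cite{bona} found that
\begin{equation}\label{triple}
S_{n,132}(213)=S_{n,132}(231)=S_{n,132}(312).
\end{equation}
His main theorem states that
\begin{equation}\label{main}
S_{n,132}((q\ominus t)\oplus i_u)=S_{n,132}((q\oplus i_u)\ominus t)
\end{equation}
for all $n$ and $u$, whenever each of the non-empty patterns $q$ and $t$ ends
in its largest entry. The proof is a bijection on colored binary trees, which
is defined and inverted in two cases.

Rudolph \cite{rudolph} proved the stronger result that $S_{n,132}(s)$ depends
only on the {\em spine structure} of the binary tree of $s$, by linking trees
through rearrangements that preserve this number. Chua and Sankar \cite{chua}
proved the converse with generating functions, and Albert, Homberger and
Pantone \cite{separable} obtained analogues of both results for separable
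permutations. Factorizations of generating functions already appear in this
line of work. Another route to (\ref{main}) is to solve the relevant cases of
Janson's recurrence \cite{janson} for the number of copies of an arbitrary
pattern. Related recurrences for embeddings of trees are given in
\cite{embeddings}.

\subsection{The Outline of This Paper}
In Section \ref{count} we count the copies of an arbitrary pattern directly,
and read off (\ref{triple}). In Section \ref{identity} we read off
(\ref{main}), without the condition on the last entry of $t$, and then
Rudolph's theorem. The count needs no case distinction, no chain of
rearrangements and no generating function.

We borrow two ideas. The encoding of permutations by arches is classical, and
its compatibility with patterns is explained by Albert and Bouvel
\cite[Section 2]{catalan}, who use it (for the reverse pattern 231) to study
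Wilf-equivalence. We include a proof. Filling the regions of a noncrossing
diagram independently is familiar from noncrossing partitions \cite{kreweras}
and meandric systems \cite{noodle}. Our contribution is the observation that
these two ideas together prove the theorems of B\'ona and Rudolph.

\section{An Argument Using Arch Systems}\label{count}

\subsection{Arch Systems}
An {\em arch system} of size $n$ consists of $n$ disjoint semicircles in the
upper half-plane, with their endpoints on its boundary line. Only the order
of the endpoints matters, so there are $c_n$ such systems. We number the
arches in the order of their {\em right} endpoints. We write $AB$ for the
system $A$ followed by the system $B$, and $\arch{A}$ for $A$ with one new
arch drawn over all of it.

The pattern 132 does not end in its largest entry, and is not of the form
$a\ominus b$ with $a$ and $b$ non-empty. So if $a$ and $b$ avoid 132, then so
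do $a\oplus 1$ and $a\ominus b$. Conversely, in a non-empty 132-avoiding
permutation, every entry before the maximum exceeds every entry after it.
Such a permutation is therefore $(l\oplus 1)\ominus r$ for unique, possibly
empty, 132-avoiding permutations $l$ and $r$. Likewise, a non-empty arch
system is $\arch{L}R$ for unique systems $L$ and $R$. Hence the rule
\begin{equation}\label{encoding}
M(\emptyset)=\emptyset,\qquad M((l\oplus 1)\ominus r)=\arch{M(l)}\,M(r)
\end{equation}
defines a bijection from the 132-avoiding permutations of length $n$ to the
arch systems of size $n$. We let the $i$th entry of $p$ correspond to the
$i$th arch of $M(p)$.

\begin{lemma}\label{copies}
Let $p$ and $s$ avoid 132. A set of entries of $p$ is a copy of $s$ if and
only if the corresponding arches of $M(p)$ form the system $M(s)$.
\end{lemma}

\begin{proof}
We claim that for $i<j$, we have $p_i<p_j$ exactly when arch $i$ lies under
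arch $j$. Write $p=(l\oplus 1)\ominus r$. For two entries of $l$, or two
entries of $r$, the claim holds by induction. Any other pair is increasing
exactly when it consists of an entry of $l$ and the maximum, and by
(\ref{encoding}) this is also exactly when its arches are nested.

Now the chosen arches form $M(s')$ for a unique 132-avoiding $s'$. Erasing
the other arches changes neither their order nor their nesting. By the claim,
applied to $p$ and to $s'$, the chosen entries are a copy of $s'$. So they
are a copy of $s$ if and only if $s'=s$.
\end{proof}

\subsection{Counting Copies of an Arbitrary Pattern}
A system of $k$ arches cuts the half-plane into $k+1$ {\em regions}: an
unbounded one, and one immediately under each arch. Two points are in the
same region exactly when they lie under the same arches.

\begin{definition}
The {\em degree} of a region is the number of arches that bound it from
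below.
\end{definition}

A region of degree $d$ meets the line in $d+1$ intervals, which are separated
by those $d$ arches. Figure \ref{three} shows three examples.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.6,every node/.style={font=\scriptsize}]
\begin{scope}
\draw (-0.4,0)--(5.4,0);
\draw[thick] (0,0) arc (180:0:2.5);
\draw[thick] (0.7,0) arc (180:0:0.75);
\draw[thick] (2.8,0) arc (180:0:0.75);
\node at (1.45,0.33) {0}; \node at (3.55,0.33) {0};
\node at (2.5,1.6) {2}; \node at (0.2,2.2) {1};
\node at (2.5,-0.7) {$M(213)$};
\end{scope}
\begin{scope}[xshift=6.8cm]
\draw (-0.4,0)--(5.5,0);
\draw[thick] (0,0) arc (180:0:1.6);
\draw[thick] (0.85,0) arc (180:0:0.75);
\draw[thick] (3.6,0) arc (180:0:0.75);
\node at (1.6,0.33) {0}; \node at (4.35,0.33) {0};
\node at (1.6,1.17) {1}; \node at (3.6,2.2) {2};
\node at (2.55,-0.7) {$M(231)$};
\end{scope}
\begin{scope}[xshift=13.7cm]
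\draw (-0.4,0)--(5.5,0);
\draw[thick] (0,0) arc (180:0:0.75);
\draw[thick] (1.9,0) arc (180:0:1.6);
\draw[thick] (2.75,0) arc (180:0:0.75);
\node at (0.75,0.33) {0}; \node at (3.5,0.33) {0};
\node at (3.5,1.17) {1}; \node at (1.5,2.2) {2};
\node at (2.55,-0.7) {$M(312)$};
\end{scope}
\end{tikzpicture}
\caption{Three arch systems, with the degree of each region.}
\label{three}
\end{center}
\end{figure}

\begin{theorem}\label{formula}
Let $s$ be a 132-avoiding pattern of length $k$, and let $d_0,\ldots,d_k$ be
the degrees of the regions of $M(s)$. Then
\[
S_{n,132}(s)=\sum_{\substack{j_0+\cdots+j_k=n-k\\ j_0,\ldots,j_k\geq 0}}
\ \prod_{i=0}^{k}\binom{2j_i+d_i}{d_i}c_{j_i}.
\]
In particular, $S_{n,132}(s)$ depends only on $n$ and the multiset of
degrees.
\end{theorem}

\begin{proof}
Draw $M(s)$ in black. By Lemma \ref{copies}, $S_{n,132}(s)$ is the number of
ways to add $n-k$ white arches so that no two arches cross.

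A white arch crosses no black arch if and only if its two endpoints lie under
the same black arches, that is, in the same region. It then stays inside that
region, so white arches in different regions never cross. The regions can
therefore be filled independently.

To put $j$ white arches in a region of degree $d$, we distribute $2j$
endpoints among its $d+1$ intervals, in one of $\binom{2j+d}{d}$ ways, and
then join them without crossings, in one of $c_j$ ways. Multiplying over the
regions, and summing over the numbers of white arches they receive, gives the
formula.
\end{proof}

\begin{example}
Each system in Figure \ref{three} has degrees $2,1,0,0$, which proves
{\em (\ref{triple})}. For $n=3,4,5$, the formula gives the common values $1$,
$11$ and $81$.
\end{example}

\section{The General Identity}\label{identity}
It remains to find the degrees for the patterns in (\ref{main}). For
132-avoiding $a$ and $b$, we have
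\begin{equation}\label{sums}
M(a\oplus 1)=\arch{M(a)},\qquad M(a\ominus b)=M(a)M(b).
\end{equation}
The first equality is (\ref{encoding}) with $r$ empty. The second follows
from (\ref{encoding}) by induction on the length of $a$, since $\ominus$ is
associative.

\begin{theorem}\label{general}
Let $q$ and $t$ be non-empty patterns, with $q$ ending in its largest entry,
and let $n$ and $u$ be positive integers. Then
\[
S_{n,132}\bigl(((q\oplus i_v)\ominus t)\oplus i_{u-v}\bigr)
\]
is the same for all $v$ with $0\leq v\leq u$. The choices $v=0$ and $v=u$
give {\em (\ref{main})}.
\end{theorem}

\begin{proof}
If $q$ or $t$ contains 132, then all these numbers are 0. Otherwise, by
(\ref{sums}), the arch system of the pattern is obtained by drawing $v$
nested arches over $M(q)$, placing $M(t)$ to the right, and drawing $u-v$
nested arches over everything. Since $q$ ends in its largest entry, $M(q)$
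has a single outermost arch. Let $M(t)$ have $d$ outermost arches.

The regions under the arches of $M(q)$ and $M(t)$ do not depend on $v$. Of
the other $u+1$ regions, the one immediately above $M(t)$ has degree $d+1$,
and the rest have degree 1. So the multiset of degrees does not depend on
$v$, and Theorem \ref{formula} applies.
\end{proof}

The argument is also bijective: pair off regions of equal degree, and carry
the white arches of each region to its partner, interval by interval.

\begin{example}
The condition on $q$ cannot be dropped. For $q=21$ and $t=i_u=1$, the
patterns in {\em (\ref{main})} are $3214$ and $3241$. Their degrees are
$3,1,0,0,0$ and $2,2,0,0,0$, so $S_{5,132}(3214)=16$, while
$S_{5,132}(3241)=15$.
\end{example}

Rudolph's theorem comes from the same count. The binary tree of
$(l\oplus 1)\ominus r$ has the maximum as its root, and the trees of $l$ and
$r$ as its left and right subtrees. Its {\em spines} are the components that
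remain when all edges to left children are deleted, and its {\em spine
structure} is the multiset of their sizes.

\begin{corollary}[Rudolph \cite{rudolph}]
If the trees of the 132-avoiding patterns $s$ and $s'$ of length $k$ have the
same spine structure, then $S_{n,132}(s)=S_{n,132}(s')$ for all $n$.
\end{corollary}

\begin{proof}
By (\ref{encoding}) and induction, the spine of the root corresponds to the
outermost arches, and the other spines correspond to the non-empty sets of
arches lying immediately under a common arch. So the sizes of the spines are
the non-zero degrees. Both systems have $k+1$ regions, so their multisets of
degrees agree, and Theorem \ref{formula} applies.
\end{proof}

\section{Further Directions}
Reversal and complementation carry Theorem \ref{formula} to permutations that
avoid 231, 312 or 213, but not to those that avoid 123. Nevertheless,
Homberger \cite{homberger} showed that 231 has the same total number of
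copies in the 123-avoiding permutations of length $n$ as in the 132-avoiding
ones. Can a 123-avoiding permutation with a marked copy of 231 be cut
naturally into four independent pieces, matching the four regions of $M(231)$?

\end{document}
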